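\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assump}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diff}{{\rm d}}
\newcommand{\Ind}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[On the sharp lookahead threshold]{On the sharp lookahead threshold for admission control with future information}
\author{Claude}
\date{Autonomous unpublished manuscript}

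\begin{abstract}
We study an overloaded queue whose controller may divert work at a limited rate and sees the input $w$ time units ahead. As the load $\lambda$ tends to one, the optimal queue length is known to stay bounded when $w$ is a large multiple of $\log(1/(1-\lambda))$ and to diverge when it is a small multiple. The transition between these regimes was left open. For compound Poisson input with bounded jumps of both signs, we find the optimal mean queue length up to an additive constant, uniformly in $\lambda$ and $w$, and show that a barrier strategy attains it. This gives the critical multiple, and a necessary and sufficient condition on $w$ for a bounded queue. We also find the leading order when forecasts are noisy.

\medskip
\noindent AMS 2020 Subject Classifications: 60K25, 93E20, 60G51\\
\textbf{Keywords:} admission control, future information, heavy traffic, barrier strategies, L\'evy processes.
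\end{abstract}

\maketitle

\section{Introduction}

This paper deals with admission control for an overloaded queue whose controller can see part of the future. Jobs arrive at rate $\lambda<1$, the server can complete them at rate $1-p$, and arrivals may be turned away at a long-run rate of at most $p$. At time $t$ the controller knows the arrivals and the service opportunities up to time $t+w$. We ask how the least achievable mean queue length $J(\lambda,w)$ depends on the window $w$ as $\lambda\uparrow1$. Throughout, $\ell:=\log(1/(1-\lambda))$.

The model, with Poisson arrivals and services, is due to Spencer, Sudan and Xu \cite{SSX}, and has its origin in the resource pooling problem of Tsitsiklis and Xu \cite{TX}. It is shown in \cite{SSX} that $J$ is asymptotic to $\ell/\log(1/(1-p))$ without lookahead, and tends to $(1-p)/p$ when the whole future is known. The latter limit is already reached with a window $c_h\ell$, for some constant $c_h$. In the opposite direction, Xu \cite{Xu} proved that there is $c_l>0$ such that windows shorter than $c_l\ell$ leave $J$ of order $\ell$. He left open whether the two constants can be taken to coincide. We know of no later result that closes this gap or describes $J$ inside it.

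A second question, also left open in \cite{Xu}, is what survives when the forecast is imperfect. Xu and Chan \cite{XC} proposed diversion policies that tolerate prediction errors, with emergency departments in view. Ata and Peng \cite{AP} gave a pathwise analysis of a related lookahead problem for call centres. To our knowledge, the optimal heavy-traffic performance under noisy forecasts has not been determined.

We answer both questions. For Poisson input, let $X$ be the number of arrivals minus the number of service opportunities, and put
\[
w_c:=\frac{\ell}{p\log(1/(1-p))}.
\]
Theorem \ref{thm_main} states that, uniformly in $w$ and in $\lambda$ near $1$,
\[
J(\lambda,w)=\E\big[(pw_c-X(w))^+\big]+O(1).
\]
Thus $J$ falls linearly with slope $p$ until $w$ reaches $w_c$, and the two constants meet at $w_c/\ell$. The queue becomes bounded slightly later, and Corollary \ref{cor_main} locates the point: for every $x\in\R$,
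\[
J\Big(\lambda,\;w_c+\tfrac{\sqrt{2-p}}{p}\sqrt{w_c(\log w_c-2\log\log w_c+x)}\Big)\longrightarrow\frac{1-p}{p}+\sqrt{\frac{2-p}{2\pi}}\;e^{-x/2}.
\]
We prove these results for general bounded jump sizes. For noisy forecasts, Theorem \ref{thm_noise} shows that the limit of $J/\ell$ falls linearly in $w/\ell$ until it meets an explicit floor. The floor is positive as soon as service is not foreseen, or every announced arrival has some chance of not appearing. In those cases no window keeps the queue bounded.

Our pathwise comparison parallels one used in the bail-out dividend problem. Mata, Noba and P\'erez \cite{MNP}, building on Noba \cite{Noba} and Noba and Yamazaki \cite{NY}, consider a L\'evy process that is reflected at zero and reduced at Poisson times. They perturb its initial value and follow the discrepancy until it is absorbed. This expresses the marginal value of a unit as a first passage functional, and the barrier is placed where that functional takes a prescribed value. The queue has the same structure: diversions are dividends that can be paid only at arrival epochs, and wasted service is injected capital. Here the state includes the whole path in the window, but a pathwise comparison does not depend on what the controller knows. It shows that a diverted unit causes wasted service exactly when the net input later falls by more than the current queue. We place the barrier where the conditional probability of this event drops to $1-\lambda$.

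Three other ingredients have precedents. The largest future fall of the input is the queue length under the no-job-left-behind policy of \cite{SSX}, and our barrier modifies that policy. The link between diversions and later idling is the basis of the lower bound in \cite{Xu}. Our lower bound uses the queue projected to the end of the window, which is an analogue of the inventory position under advance demand information; see Hariharan and Zipkin \cite{HZ}.

Section \ref{sec_prelim} sets up the input, the control problem and the barrier strategies. Section \ref{sec_paths} contains the pathwise comparison. We choose the barrier in Section \ref{sec_candidate} and prove its asymptotic optimality in Section \ref{sec_verif}. Section \ref{sec_noise} treats noisy forecasts. Some computations are deferred to the Appendix.

\section{Preliminaries}\label{sec_prelim}

\subsection{The input process}
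Fix $p\in(0,1)$ and two finite measures $\nu_+$ and $\nu_-$ on $(0,\infty)$.

\begin{assump}
Both measures are carried by a bounded interval $(0,m]$, and
\[
\int x\,\nu_+(\diff x)=1,\qquad \int x\,\nu_-(\diff x)=1-p.
\]
\end{assump}

For $\lambda\in[1-p/2,1]$, let $A$ and $S$ be independent compound Poisson processes with L\'evy measures $\lambda\nu_+$ and $\nu_-$. They represent the arriving work and the offered service. The net input $X:=A-S$ has mean $\E[X(1)]=\lambda-1+p\ge p/2$. For any process $F$ we write $F(s,t]:=F(t)-F(s)$.

The function $\psi_\lambda(\theta):=\log\E[e^{-\theta X(1)}]$ is strictly convex and has a unique positive zero $\gamma_\lambda$, which is smooth in $\lambda$. Put $\gamma:=\gamma_1$ and $\sigma^2:=\int x^2(\nu_++\nu_-)(\diff x)$. For $\lambda<1$, put
\[
\eps:=1-\lambda,\qquad \ell:=\log(1/\eps),\qquad b:=\ell/\gamma_\lambda,\qquad w_c:=\ell/(p\gamma),
\]
so that $b=pw_c+O(\eps\ell)$. Unless stated otherwise, limits are taken as $\lambda\uparrow1$, and $w$ may depend on $\lambda$. The letter $K$ denotes constants that depend only on $\nu_\pm$.

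The largest fall of the input within time $h$ after $t$ is
\[
I_h(t):=\sup_{0\le u\le h}\big(X(t)-X(t+u)\big),\qquad I(t):=I_\infty(t).
\]
For finite $h$ we have
\begin{equation}\label{split}
I(t)=\max\big\{I_h(t),\,I(t+h)-X(t,t+h]\big\}.
\end{equation}
Optional stopping of the martingale $e^{-\gamma_\lambda X}$ gives Lundberg's bounds
\begin{equation}\label{lundberg}
e^{-\gamma_\lambda(x+m)}\le\p(I(0)>x)\le e^{-\gamma_\lambda x},\qquad x\ge0.
\end{equation}
The upper bound trivially holds for $x<0$ as well. By thinning $A$, we see that $\E[I(0)]$ is non-increasing in $\lambda$. We denote its limit as $\lambda\uparrow1$ by $J_\infty$.

The model of \cite{SSX,Xu}, which we call the \emph{Poisson model}, is $\nu_+=\delta_1$ and $\nu_-=(1-p)\delta_1$. In that case $I(0)$ is geometric, and
\[
\gamma=\log\frac1{1-p},\qquad \sigma^2=2-p,\qquad J_\infty=\frac{1-p}{p}.
\]

\begin{remark}\label{rem_sup}
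Let $\xi$ be a compound Poisson process plus a linear drift. Suppose that its jump rate, jump sizes and drift are bounded by $C$, and that $\E[\xi(1)]\le-1/C$. Then $e^{\theta\xi}$ is a supermartingale for some $\theta=\theta(C)>0$. Hence every moment of $\sup_{t\ge0}\xi(t)$ is bounded in terms of $C$.
\end{remark}

\subsection{The admission control problem with lookahead}
Fix $w\in[0,\infty)$. Let $\cG_t$ be generated by $X$ on $[0,t+w]$ and by an independent random variable, which allows randomisation. A \emph{strategy} is a $(\cG_t)$-adapted, right-continuous, pure jump process $L$ with $L(0)=0$ and $0\le\Delta L\le\Delta A$. It records the diverted work. The wasted service $R$ and the queue $Q$ are
\begin{equation}\label{dyn}
R(t):=\sup_{0\le s\le t}\big(L(s)-X(s)\big),\qquad Q(t):=X(t)-L(t)+R(t).
\end{equation}
A strategy is \emph{admissible} if $\limsup_{T\to\infty}\E[L(T)]/T\le p$. For a non-negative process $F$ we write
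\[
\av{F}:=\limsup_{T\to\infty}\frac1T\int_0^T\E[F(t)]\,\diff t .
\]
The value of the problem is
\[
J(\lambda,w):=\inf\{\av{Q}: L\text{ is admissible}\},
\]
which is non-increasing in $w$. One may instead average the queue over the jump epochs of $X$. Appendix \ref{app_events} shows that the results of Section \ref{sec_verif} hold for that criterion too.

The constraint on diversions is really a constraint on wasted service.

\begin{lemma}\label{lem_waste}
A strategy is admissible if
\begin{equation}\label{waste}
\limsup_{T\to\infty}\E[R(T)]/T\le\eps .
\end{equation}
Conversely, every admissible strategy with $\av{Q}<\infty$ satisfies \eqref{waste}.
\end{lemma}

\begin{proof}
By \eqref{dyn}, $\E[R(T)]-\eps T=\E[L(T)]-pT+\E[Q(T)]$. The first claim follows because $Q\ge0$. For the second we need $\E[Q(T)]=o(T)$. For $\delta>0$,
\begin{equation}\label{minQ}
Q(T)\le\min_{T\le s\le(1+\delta)T}Q(s)+S(T,(1+\delta)T].
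\end{equation}
The minimum is at most $(\delta T)^{-1}\int_0^{(1+\delta)T}Q(s)\diff s$, whose mean stays bounded as $T\to\infty$. Hence $\limsup_T\E[Q(T)]/T\le\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Forecast barrier strategies}
A \emph{forecast barrier} is a non-negative process $B$ such that $B(t)$ is a fixed measurable function of what is known at time $t$ about the interval $(t,t+w]$, shifted to the origin. At an arrival epoch $t$, the associated strategy admits the amount
\[
\min\big\{\Delta A(t),\,(B(t)-Q(t-))^+\big\}
\]
and diverts the rest. Thus $Q(t)\ge B(t)$ whenever work is diverted at $t$, and $Q(t)\le B(t)$ whenever work is admitted at $t$.

Suppose that $Q(t)>0$, and let $s\le t$ be the last epoch at which work was admitted. On $[s,t]$ the queue is non-increasing and positive, so no service is wasted. Therefore
\begin{equation}\label{last}
Q(t)>0\quad\Longrightarrow\quad Q(t)\le B(s)-S(s,t]\ \text{ for some arrival epoch }s\le t.
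\end{equation}

\begin{remark}
In the Poisson model all barriers used below are integer valued, so our strategies divert whole jobs. Our lower bounds hold even when jobs may be split. The results therefore apply under either convention.
\end{remark}

\section{Behaviour of the queue under a perturbation of its initial value}\label{sec_paths}

The results of this section hold path by path and do not use adaptedness. Suppose that the queue equals $x\ge0$ at time $t$ and that nothing is diverted afterwards. At time $s\ge t$, the queue and the service wasted since $t$ are
\begin{equation}\label{free}
Q^{t,x}(s)=X(t,s]+\max\{x,I_{s-t}(t)\},\qquad R^{t,x}(s)=(I_{s-t}(t)-x)^+ .
\end{equation}

\begin{lemma}\label{lem_compare}
Let $x\ge 0$, $y>0$ and $s\ge t$.
\begin{enumerate}
\item[(i)] The difference $Q^{t,x+y}-Q^{t,x}$ is non-increasing with values in $[0,y]$, and
\[
R^{t,x}(s)-R^{t,x+y}(s)=\int_0^y\Ind_{\{I_{s-t}(t)>x+u\}}\diff u .
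\]
\item[(ii)] Under any strategy, $Q(s)\le Q^{t,Q(t)}(s)$ and $R(t,s]\ge R^{t,Q(t)}(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{free}, since $I_h(t)$ is non-decreasing in $h$. For (ii), restarting \eqref{dyn} at time $t$ gives
\begin{align*}
Q(s)&=\max\Big\{Q(t)+(X-L)(t,s],\ \sup_{t\le u\le s}(X-L)(u,s]\Big\},\\
R(t,s]&=\sup_{t\le u\le s}\big((L-X)(t,u]-Q(t)\big)^+ .
\end{align*}
Deleting the increments of $L$ cannot decrease the first expression or increase the second.
\end{proof}

Adding up these perturbations, one for each diversion, accounts for all the wasted service.

\begin{theorem}\label{thm_marginal}
For any strategy, the process $V(t):=R(t)+(I(t)-Q(t))^+$ satisfies
\[
V(T)=I(0)+\sum_{t\le T}\int_0^{\Delta L(t)}\Ind_{\{I(t)>Q(t)+u\}}\diff u,\qquad T\ge0 .
\]
In particular, $V$ is non-decreasing.
\end{theorem}

\begin{proof}
By \eqref{free}, $V(t)=R(t)+R^{t,Q(t)}(\infty)$. This is the total service wasted on $[0,\infty)$ by the stopped strategy $L(\cdot\wedge t)$. So $V(0)=I(0)$, and $V$ changes only when $L$ jumps.

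Let $t$ be such a time, and compare the strategy stopped just before $t$ with the one stopped at $t$. They waste the same amount on $[0,t]$ and divert nothing after $t$. Their queues at time $t$ are $Q(t)+\Delta L(t)$ and $Q(t)$. Lemma \ref{lem_compare}(i), with $s\to\infty$, gives the stated jump of $V$.
\end{proof}

We also need the \emph{projected queue}
\begin{equation}\label{Z}
Z(t):=Q^{t,Q(t)}(t+w)=X(t,t+w]+\max\{Q(t),I_w(t)\}.
\end{equation}
It is non-negative and $(\cG_t)$-adapted. By the next lemma, it behaves like a controlled queue without lookahead, fed by the input entering the far end of the window.

\begin{lemma}\label{lem_Z}
The process $Z$ is piecewise constant. It can jump at $t$ only if $L$ jumps at $t$ or $X$ jumps at $t+w$. For $t>0$,
\[
Z(t)\le\big(Z(t-)+\Delta X(t+w)\big)^+,\qquad \big(Z(t-)+\Delta X(t+w)\big)^-\le\Delta R(t+w).
\]
\end{lemma}

\begin{proof}
The value $Z(t)$ is the queue at time $t+w$ under $L(\cdot\wedge t)$, which proves the first two assertions. Under the strategy stopped just before $t$, the queue equals $Z(t-)$ just before time $t+w$, and $(Z(t-)+\Delta X(t+w))^+$ at that time. A diversion at $t$ can only lower the latter value, by Lemma \ref{lem_compare}(i). This is the first inequality.

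By Lemma \ref{lem_compare}(ii), the actual queue just before $t+w$ is at most $Z(t-)$. It therefore wastes at least as much of a service opportunity at $t+w$. This is the second inequality.
\end{proof}

\section{Selection of a candidate barrier}\label{sec_candidate}

By Theorem \ref{thm_marginal}, the expected waste caused by a marginal diversion at time $t$ is $\p(I(t)>Q(t)\mid\cG_t)$. Lemma \ref{lem_waste} allows a waste of $\eps$ per unit time. This suggests diverting only when that probability is at most $\eps$.

\begin{proposition}\label{prop_adm}
If a forecast barrier satisfies $\p(I(0)>B(0))\le\eps$, then its strategy is admissible.
\end{proposition}

\begin{proof}
We have $Q(t)\ge B(t)$ whenever $\Delta L(t)>0$. Hence Theorem \ref{thm_marginal} gives
\[
R(T)\le I(0)+\sum_{t\le T}\Delta A(t)\,\Ind_{\{I(t)>B(t)\}}.
\]
The pair $(I(t),B(t))$ depends only on the input after $t$. By the strong Markov property at the arrival epochs, the sum has mean $\lambda T\,\p(I(0)>B(0))\le\eps T$. Now apply Lemma \ref{lem_waste}.
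\end{proof}

By \eqref{split} and \eqref{lundberg}, $\p(I(t)>x\mid\cG_t)$ equals $1$ for $x<I_w(t)$. For $x\ge I_w(t)$ it is comparable to $\exp(-\gamma_\lambda(x+X(t,t+w]))$. Since $e^{-\gamma_\lambda b}=\eps$, our candidate is
\begin{equation}\label{Bstar}
B^*(t):=\max\big\{I_w(t),\ \lceil b\rceil-X(t,t+w]\big\}.
\end{equation}
The first term prevents any waste that can already be foreseen. The second keeps a reserve $\lceil b\rceil$ at the end of the window. To describe the resulting queue, put
\[
Y(t):=b-X(t,t+w],\qquad G(t):=1+\sup_{0\le s\le t}\big(X(s+w,t+w]-A(s,t]\big).
\]

\begin{lemma}\label{lem_upper}
The strategy with barrier $B^*$ is admissible, and its queue satisfies
\[
Q(t)\le\max\{I(t),\,Y(t)+G(t)\},\qquad t\ge0.
\]
Moreover, $\E[G(t)^4]\le K$ for all $t$, $w$ and $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{split}, $I(0)>B^*(0)$ implies $I(w)>b$. This event has probability at most $\eps$ by \eqref{lundberg}, so Proposition \ref{prop_adm} applies.

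For $s\le t$ we have $I_w(s)-S(s,t]\le I(s)-S(s,t]\le I(t)$, and
\[
\lceil b\rceil-X(s,s+w]-S(s,t]=\lceil b\rceil-X(t,t+w]+X(s+w,t+w]-A(s,t]\le Y(t)+G(t).
\]
Together with \eqref{last}, these inequalities give the bound on $Q$.

Finally, let $c:=\lambda-(1-p)/2$. Then
\[
G(t)-1\le\sup_{0\le u\le t}\big(X(t+w-u,t+w]-cu\big)+\sup_{0\le u\le t}\big(cu-A(t-u,t]\big).
\]
After time reversal, each term is the supremum of a process as in Remark \ref{rem_sup}, with mean $-(1-p)/2$ per unit time.
\end{proof}

\section{Verification of asymptotic optimality}\label{sec_verif}

We now show that no admissible strategy improves on \eqref{Bstar} by more than a constant. Put
\[
\Psi(\lambda,w):=\E\big[(b-X(w))^+\big].
\]

\begin{theorem}\label{thm_main}
\begin{enumerate}
\item[(i)] For all $\lambda\in[1-p/2,1)$ and $w\in[0,\infty)$, we have $|J(\lambda,w)-\Psi(\lambda,w)|\le K$.
\item[(ii)] If $\p(X(w)<b)\to0$, then $J(\lambda,w)=J_\infty+\Psi(\lambda,w)+o(1)$.
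\end{enumerate}
Both statements also hold with $J(\lambda,w)$ replaced by the cost of the strategy with barrier $B^*$.
\end{theorem}

The theorem determines the whole transition. For $x\in\R$ and $\lambda$ close to $1$, let
\[
w(x):=w_c+\frac{\sigma}{p}\sqrt{w_c\,(\log w_c-2\log\log w_c+x)} .
\]
Let $\mathcal N$ be a standard normal random variable.

\begin{corollary}\label{cor_main}
\begin{enumerate}
\item[(a)] If $w/\ell\to a\in[0,\infty)$, then $J(\lambda,w)/\ell\to(1/\gamma-pa)^+$.
\item[(b)] If $(w-w_c)/\sqrt{w_c}\to s\in\R$, then $J(\lambda,w)/\sqrt{w_c}\to\E[(\sigma\mathcal N-ps)^+]$.
\item[(c)] For every $x\in\R$, we have $J(\lambda,w(x))\to J_\infty+\sigma e^{-x/2}/\sqrt{2\pi}$.
\item[(d)] $J(\lambda,w)$ stays bounded if and only if, for some $x$, we have $w\ge w(x)$ for all $\lambda$ close to $1$. It converges to $J_\infty$ if and only if this holds for every $x$.
\end{enumerate}
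\end{corollary}

In particular, windows below $c\ell$ leave a queue of order $\ell$ for every $c<1/(p\gamma)$. Windows above $c\ell$ achieve the limit $J_\infty$ for every $c>1/(p\gamma)$. The corollary is proved in Appendix \ref{app_cor}.

The theorem rests on two estimates. The first holds whatever information the controller has.

\begin{lemma}\label{lem_short}
If a strategy satisfies \eqref{waste}, then $\av{(I-Q)^+}\le K\eps\ell$.
\end{lemma}

\begin{proof}
For $h>0$, Lemma \ref{lem_compare}(ii) gives
\[
(I(t)-Q(t))^+\le R(t,t+h]+I(t)-I_h(t).
\]
By \eqref{waste}, the first term has long-run average at most $h\eps$.

Fix $\theta,c>0$ such that $\psi_\lambda(\theta)\le-c$ for all $\lambda\in[1-p/2,1]$. Then $e^{-\theta X}$ is a supermartingale, so
\[
\p\Big(\sup_{u\ge h}(-X(u))>x\Big)\le e^{-\theta x-ch},\qquad x\ge0.
\]
Since $I(0)-I_h(0)\le(\sup_{u\ge h}(-X(u)))^+$, it follows that $\E[I(t)-I_h(t)]\le e^{-ch}/\theta$. Take $h=\ell/c$.
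\end{proof}

The second estimate says that every such strategy must keep almost the same reserve as $B^*$ at the end of the window.

\begin{lemma}\label{lem_reserve}
If a strategy satisfies \eqref{waste}, then $U(t):=(b-Z(t))^+$ satisfies $\av{U^4}\le K$.
\end{lemma}

\begin{proof}
Let $\nu$ be the L\'evy measure of $X$, and let $\cL f(x):=\int(f(x+y)-f(x))\nu(\diff y)$. Fix $z\ge0$ and put
\[
f(x):=\big(e^{-\gamma_\lambda x}-e^{-\gamma_\lambda z}\big)^+,\qquad g(x):=\big(e^{-\gamma_\lambda z}-e^{-\gamma_\lambda x}\big)^+ .
\]
The function $f$ is non-increasing and $K$-Lipschitz on $[-m,\infty)$, and it takes values in $[0,1]$ on $[0,\infty)$. Lemma \ref{lem_Z} therefore gives
\[
1\ge f(Z(T))-f(Z(0))\ge\sum_{0<t\le T}\Big(f\big(Z(t-)+\Delta X(t+w)\big)-f(Z(t-))\Big)-K R(T+w).
\]
The process $t\mapsto X(w,t+w]$ is a L\'evy process with respect to $(\cG_t)$, and $Z(t-)$ is predictable. By the compensation formula,
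\begin{equation}\label{comp}
\E\int_0^T\cL f(Z(t))\,\diff t\le1+K\,\E[R(T+w)].
\end{equation}

Next we bound $\cL f$ from below. For $x\ge z$ we have $f(x)=0$, so $\cL f(x)\ge0$. Since $\psi_\lambda(\gamma_\lambda)=0$, we also have $\cL(f-g)=0$. For $x\le z$ we have $g(x)=0$, and so
\[
\cL f(x)=\cL g(x)=\int g(x+y)\,\nu(\diff y)\ge0 .
\]
Choose $\delta>0$ with $\nu_+([2\delta,m])>0$. For $x\in[z-\delta,z]$, the last integral is at least
\[
\lambda\,\nu_+([2\delta,m])\,(1-e^{-\gamma_\lambda\delta})\,e^{-\gamma_\lambda z}.
\]
Hence \eqref{comp} and \eqref{waste} yield
\[
\av{\Ind_{\{z-\delta\le Z\le z\}}}\le K\eps\, e^{\gamma_\lambda z}=Ke^{-\gamma_\lambda(b-z)} .
\]
Apply this with $z=b-j\delta$ for the finitely many integers $j\ge0$ with $z\ge0$. The corresponding intervals cover $[0,b]$, so
\[
\av{U^4}\le K\sum_{j\ge0}((j+1)\delta)^4e^{-\gamma_\lambda j\delta}\le K.\qedhere
\]
\end{proof}

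\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $M(t):=I(t)+Y(t)^+$. Its mean is $\E[I(0)]+\Psi(\lambda,w)$ for every $t$. Fix $k\ge1$.

\textit{Step (i).} Under the barrier $B^*$, Lemma \ref{lem_upper} gives
\begin{equation}\label{up}
Q\le M+G\,\Ind_{\{Y+G>0\}}\le M+k\,\Ind_{\{Y>-k\}}+G^2/k .
\end{equation}

\textit{Step (ii).} Take any admissible strategy with $\av{Q}<\infty$. It satisfies \eqref{waste} by Lemma \ref{lem_waste}. By \eqref{Z},
\[
Q(t)+(I(t)-Q(t))^+\ge\max\{Q(t),I_w(t)\}=Z(t)-X(t,t+w]\ge Y(t)-U(t).
\]
The left side is also at least $I(t)$. Use the displayed bound when $Y>0$ and the latter bound when $Y\le0$. This gives
\begin{equation}\label{low}
Q+(I-Q)^+\ge M-(U+I)\Ind_{\{Y>0\}}\ge M-k\,\Ind_{\{Y>0\}}-(U+I)^2/k .
\end{equation}

\textit{Step (iii).} Take long-run averages in \eqref{up} and \eqref{low}. Use \eqref{lundberg} and Lemmas \ref{lem_upper}, \ref{lem_short} and \ref{lem_reserve}. We obtain
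\begin{equation}\label{master}
\big|J(\lambda,w)-\E[I(0)]-\Psi(\lambda,w)\big|\le k\,\p(X(w)<b+k)+K/k+K\eps\ell .
\end{equation}
The same bound holds for the cost of the strategy with barrier $B^*$. Taking $k=1$ proves (i).

Under the hypothesis of (ii) we have $w\to\infty$, because $\p(X(w)\ge b)\le\E[A(w)]/b\le w/b$. For fixed $k$, conditioning on $A$ and applying the central limit theorem to $S$ gives
\[
\p(b\le X(w)<b+k)\le\sup_{x\in\R}\p(x\le S(w)\le x+k)\to0 .
\]
Thus $\p(X(w)<b+k)\to0$. Letting $\lambda\uparrow1$ and then $k\to\infty$ in \eqref{master} proves (ii).
\end{proof}

\section{Noisy forecasts}\label{sec_noise}

We now let the controller see signals about the future input instead of the input itself. There are finitely many types of event. Events of type $i$ form a Poisson process $N_i$ whose rate $r_i(\lambda)$ is continuous on $[1-p/2,1]$, and these processes are independent. Each event of type $i$ has an independent outcome in $[-m,m]$, with a law $P_i$ that does not depend on $\lambda$. The process $X$ is the sum of the outcomes. Positive outcomes make up $A$ and negative outcomes make up $S$, and we assume that these two processes have the laws given in Section \ref{sec_prelim}.

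The types are divided into a set $\mathcal A$ of \emph{announced} types and a set $\mathcal U$ of \emph{unannounced} types. In this section $\cG_t$ is generated by the processes $N_i$, $i\in\mathcal A$, on $[0,t+w]$, by all events and outcomes on $[0,t]$, and by the randomisation. We allow $w=\infty$. The value $J(\lambda,w)$ is defined as before. Lemma \ref{lem_waste}, the bound \eqref{last}, Proposition \ref{prop_adm} and Lemma \ref{lem_short} hold with the same proofs.

Let $\phi_i(\theta):=\int e^{-\theta x}P_i(\diff x)$, and put
\begin{align*}
\Lambda_\theta(t)&:=\sum_{i\in\mathcal A}N_i(t)\log\phi_i(\theta)+t\sum_{i\in\mathcal U}r_i(\lambda)(\phi_i(\theta)-1),\\
\kappa(\theta)&:=\sum_{i\in\mathcal A}r_i(1)\log\phi_i(\theta)+\sum_{i\in\mathcal U}r_i(1)(\phi_i(\theta)-1).
\end{align*}
Given $\cG_0$, the process $X$ has independent increments on $[0,w]$, and $\exp(-\theta X-\Lambda_\theta)$ is a martingale there with mean one. Also, $\E[\Lambda_\theta(1)]\to\kappa(\theta)$.

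The function $\kappa$ is convex, with $\kappa(0)=0$ and $\kappa'(0)=-p$. Since $\log u\le u-1$, we have $\kappa\le\psi_1$, and in particular $\kappa(\gamma)\le0$. Hence
\[
\bar\gamma:=\sup\{\theta>0:\kappa(\theta)\le0\}\in[\gamma,\infty],
\]
and $\kappa<0$ on $(0,\bar\gamma)$. We use the convention $1/\infty=0$.

\begin{theorem}\label{thm_noise}
If $w/\ell\to a\in[0,\infty)$, then
\[
\frac{J(\lambda,w)}{\ell}\longrightarrow q(a):=\max\Big\{\frac1{\bar\gamma},\ \frac{1+a\kappa(\gamma)}{\gamma}\Big\}.
\]
Moreover, $\liminf J(\lambda,\infty)/\ell\ge1/\bar\gamma$. In particular, if $\bar\gamma<\infty$, no choice of window keeps the queue bounded.
\end{theorem}

\begin{remark}
Here are three cases of the Poisson model.
\begin{enumerate}
\item With perfect forecasts, $\kappa(\theta)=-p\theta$ and $\bar\gamma=\infty$. This agrees with Corollary \ref{cor_main}(a).
\item If arrivals are announced exactly but service is not announced, then $\kappa(\theta)=(1-p)(e^\theta-1)-\theta$, and $\bar\gamma<\infty$.
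\item Suppose that service is announced exactly, and that each announced arrival fails to appear with probability $\eta\in(0,1)$. Then
\[
\kappa(\theta)=(1-p)\theta+(1-\eta)^{-1}\log\big(\eta+(1-\eta)e^{-\theta}\big).
\]
Hence $\bar\gamma<\infty$, however small $\eta$ is.
\end{enumerate}
\end{remark}

For the lower bound we need to estimate the conditional probability of a large fall of the input. The proof of the next lemma is in Appendix \ref{app_ld}.

\begin{lemma}\label{lem_ld}
Let $w/\ell\to a\in[0,\infty)$ and $y>0$. Put $\Gamma(y):=\min\{\bar\gamma y,\ \gamma y-a\kappa(\gamma)\}$. For every $\delta>0$, with probability tending to one,
\[
\p(I(0)>y\ell\mid\cG_0)\ge\eps^{\Gamma(y)+\delta}.
\]
If $w=\infty$ and $\bar\gamma<\infty$, the same holds with $\Gamma(y):=\bar\gamma y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_noise}]
In this proof $K$ may also depend on the forecast model, on $a$, and on the parameter $\theta$ fixed below.

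\textit{Step (i): lower bound.} We may assume that $q(a)>0$. Let $0<y<q(a)$. Then $\Gamma(y)<1$, and we choose $\delta>0$ with $\Gamma(y)+\delta\le1-\delta$. The law of
\[
\rho(t):=\p(I(t)>y\ell\mid\cG_t)
\]
does not depend on $t$. Take any admissible strategy with finite cost. Since $Q(t)$ is $\cG_t$-measurable,
\begin{align*}
\E[(I(t)-Q(t))^+]&\ge\E[\rho(t);\,Q(t)\le y\ell-1]\\
&\ge\eps^{1-\delta}\Big(\p(Q(t)\le y\ell-1)-\p(\rho(0)<\eps^{1-\delta})\Big).
\end{align*}
Lemmas \ref{lem_short} and \ref{lem_ld} now give
\[
\av{\Ind_{\{Q\le y\ell-1\}}}\le K\eps^\delta\ell+\p(\rho(0)<\eps^{1-\delta})\to0,
\]
uniformly over strategies. Hence $\liminf J(\lambda,w)/\ell\ge y$, and we let $y\uparrow q(a)$. The same argument with $y<1/\bar\gamma$ covers $w=\infty$.

\textit{Step (ii): an admissible barrier.} Fix $\theta\in(0,\bar\gamma)$. Let $B:=\lceil\max\{B_1,B_2\}\rceil$, where
\[
B_1(t):=\frac{\log(2/\eps)+\sup_{0\le u\le w}\Lambda_\theta(t,t+u]}{\theta},\qquad
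B_2(t):=\frac{\log(2/\eps)+\Lambda_{\gamma_\lambda}(t,t+w]}{\gamma_\lambda}.
\]
This is a forecast barrier. If $I_w(0)>B_1(0)$, then the martingale $\exp(-\theta X-\Lambda_\theta)$ exceeds $2/\eps$ somewhere on $[0,w]$. By Doob's inequality this has probability at most $\eps/2$.

The variable $I(w)$ is independent of $(X(w),B_2(0))$. So \eqref{lundberg} gives
\[
\p\big(I(w)-X(w)>B_2(0)\big)\le\E\big[e^{-\gamma_\lambda(X(w)+B_2(0))}\big]=\eps/2 .
\]
By \eqref{split} and Proposition \ref{prop_adm}, the strategy with barrier $B$ is admissible.

\textit{Step (iii): its cost.} Put
\[
\bar B:=1+\max\{\theta^{-1}\log(2/\eps),\ \E[B_2(0)]\},\qquad H(t):=(B(t)-\bar B)^+ .
\]
Then
\[
H(0)\le\theta^{-1}\sup_{u\ge0}\Lambda_\theta(u)+\big|B_2(0)-\E[B_2(0)]\big|.
\]
Since $\kappa(\theta)<0$, Remark \ref{rem_sup} bounds the fourth moment of the first term for $\lambda$ close to $1$. The second term is the modulus of a centred compound Poisson variable with bounded jumps and $O(\ell)$ expected jumps. Thus $\E[H(0)^4]\le K\ell^2$.

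Let $c:=(1-p)/2$. By \eqref{last},
\[
Q(t)\le\bar B+\sup_{0\le s\le t}\big(c(t-s)-S(s,t]\big)+\Big(\sum_{s\le t:\,\Delta A(s)>0}\big((H(s)-c(t-s))^+\big)^3\Big)^{1/3}.
\]
The supremum has bounded mean, by Remark \ref{rem_sup}. By the strong Markov property at the arrival epochs, the sum has mean at most
\[
K\int_0^\infty\E\big[((H(0)-cu)^+)^3\big]\diff u\le K\,\E[H(0)^4].
\]
Jensen's inequality gives $\av{Q}\le\bar B+K\ell^{2/3}$. Finally,
\[
\bar B/\ell\to\max\{1/\theta,\ (1+a\kappa(\gamma))/\gamma\},
\]
and we let $\theta\uparrow\bar\gamma$.
\end{proof}

\begin{remark}
We do not identify an exactly optimal strategy for fixed $\lambda$, nor the bounded term in Theorem \ref{thm_main}(i) outside the range of part (ii). For noisy forecasts we obtain only the leading order.
\end{remark}

\appendix

\section{Proof of Corollary \ref{cor_main}}\label{app_cor}

Let $X_1$ be the net input for $\lambda=1$. We obtain $X$ from it by thinning the arrivals, so that $\E|X_1(w)-X(w)|=\eps w$. Since $b=pw_c+o(1)$, for $w=O(\ell)$ we have
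\begin{equation}\label{psi1}
\Psi(\lambda,w)=\E\big[(pw_c-X_1(w))^+\big]+o(1).
\end{equation}
The variable $X_1(w)$ has mean $pw$ and variance $\sigma^2w$. Part (a) follows at once from \eqref{psi1} and Theorem \ref{thm_main}(i). Part (b) follows in the same way from the central limit theorem, since the variance bound gives uniform integrability.

For (c), monotonicity of $J$ in $w$ allows us to replace $w(x)$ by $n\in\{\lfloor w(x)\rfloor,\lceil w(x)\rceil\}$. Put
\[
\zeta:=\frac{pn-X_1(n)}{\sigma\sqrt n},\qquad z:=\frac{p(n-w_c)}{\sigma\sqrt n}.
\]
Then \eqref{psi1} reads $\Psi(\lambda,n)=\sigma\sqrt n\,\E[(\zeta-z)^+]+o(1)$. Since $n/w_c=1+O(\sqrt{\log w_c/w_c})$,
\begin{equation}\label{zsq}
z^2=\log w_c-2\log\log w_c+x+o(1).
\end{equation}

We use Cram\'er's theorem \cite[Section XVI.7]{Feller}. It states that, if $\zeta$ is the standardised sum of $n$ i.i.d.\ non-degenerate variables with a finite moment generating function near zero, then $\p(\zeta>u)/\p(\mathcal N>u)\to1$ uniformly for $0\le u\le u_n$, whenever $u_n=o(n^{1/6})$. Take $u_n=\log n$. By the Cauchy--Schwarz inequality,
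\[
\E[(\zeta-\log n)^+]\le\p(\zeta>\log n)^{1/2}=o(1/n),
\]
and the same bound holds for $\mathcal N$. Integrating the tails over $[z,\log n]$, we get
\[
\E[(\zeta-z)^+]=(1+o(1))\,\E[(\mathcal N-z)^+]+o(1/n)=(1+o(1))\frac{e^{-z^2/2}}{\sqrt{2\pi}\,z^2}+o(1/n).
\]
With \eqref{zsq}, this gives $\Psi(\lambda,n)\to\sigma e^{-x/2}/\sqrt{2\pi}$. Chebyshev's inequality shows that $\p(X(n)<b)\to0$, so (c) follows from Theorem \ref{thm_main}(ii).

For (d), if $w\ge w(x)$ for all $\lambda$ close to $1$, then (c) and monotonicity give
\[
\limsup J(\lambda,w)\le J_\infty+\sigma e^{-x/2}/\sqrt{2\pi}.
\]
Otherwise $w<w(x)$ along a sequence $\lambda\uparrow1$, and the reverse inequality holds. Moreover, $\liminf J(\lambda,w)\ge J_\infty$ for any choice of $w$, by Lemma \ref{lem_short}. These three facts give both equivalences. \qed

\section{Proof of Lemma \ref{lem_ld}}\label{app_ld}

Fix $\theta>0$ and $\eta>0$. Let $u\le w$ be times with $u/\ell\to s\in[0,\infty)$. We first show that, with probability tending to one,
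\begin{equation}\label{tilt}
\p\big(-X(u)\ge(s\kappa'(\theta)-\eta)\ell\ \big|\ \cG_0\big)\ge\eps^{\,s(\theta\kappa'(\theta)-\kappa(\theta))+(\theta+2)\eta}.
\end{equation}
Tilt the conditional law given $\cG_0$ by the density $\exp(-\theta X(u)-\Lambda_\theta(u))$. Under the tilted law, $-X(u)$ has mean $\partial_\theta\Lambda_\theta(u)$ and variance $\partial_\theta^2\Lambda_\theta(u)$. By Chebyshev's inequality for the $N_i$, the variables $\Lambda_\theta(u)$, $\partial_\theta\Lambda_\theta(u)$ and $\partial^2_\theta\Lambda_\theta(u)$, divided by $\ell$, converge in probability to $s\kappa(\theta)$, $s\kappa'(\theta)$ and $s\kappa''(\theta)$.

So, with probability tending to one, $\Lambda_\theta(u)\ge(s\kappa(\theta)-\eta)\ell$, and the event
\[
\{|X(u)+s\kappa'(\theta)\ell|\le\eta\ell\}
\]
has tilted probability at least $1/2$. On this event the reciprocal of the density is at least $\exp(-\theta(s\kappa'(\theta)+\eta)\ell+\Lambda_\theta(u))$. This proves \eqref{tilt}.

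The input can fall by $y\ell$ in two ways.

\textit{(A) After the window.} Suppose that $y\ge a\kappa'(\gamma)$. Apply \eqref{tilt} with $u=w$ and $\theta=\gamma$, and require in addition that
\[
I(w)>(y-a\kappa'(\gamma)+\eta)\ell.
\]
This event is independent of $\cG_0$ and $X(w)$, and \eqref{lundberg} bounds its probability from below. By \eqref{split}, the two events together imply $I(0)>y\ell$. We obtain the lower bound $\eps^{\gamma y-a\kappa(\gamma)+O(\eta)}$.

\textit{(B) Inside the window.} Suppose that $\bar\gamma<\infty$, so that $\kappa(\bar\gamma)=0<\kappa'(\bar\gamma)$, and that $y<a\kappa'(\bar\gamma)$. For small $\eta$, apply \eqref{tilt} with $\theta=\bar\gamma$ and $u=s\ell$, where $s=(y+2\eta)/\kappa'(\bar\gamma)<a$. We obtain the lower bound $\eps^{\bar\gamma y+O(\eta)}$. When $w=\infty$ this argument applies to every $y>0$, which proves the last assertion of the lemma.

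It remains to check that the smaller of the two exponents is always available. If $\bar\gamma=\infty$, then $\kappa'\le0$ by convexity, and (A) applies. If $\bar\gamma<\infty$, convexity gives
\[
\kappa'(\gamma)(\bar\gamma-\gamma)\le-\kappa(\gamma)\le\kappa'(\bar\gamma)(\bar\gamma-\gamma).
\]
If $y\ge a\kappa'(\bar\gamma)$, then (A) applies and $\gamma y-a\kappa(\gamma)\le\bar\gamma y$. If $y<a\kappa'(\gamma)$, then (B) applies and $\bar\gamma y\le\gamma y-a\kappa(\gamma)$. In the remaining case both apply. Taking $\eta$ small completes the proof. \qed

\section{Averages over event epochs}\label{app_events}

We return to perfect forecasts. Let $T_1<T_2<\cdots$ be the jump times of $X$, and let $N$ be their counting process. For a non-negative process $F$, put
\[
\av{F}':=\limsup_{T\to\infty}\frac{1}{\E[N(T)]}\,\E\sum_{T_j\le T}F(T_j).
\]
Since $Q(T_j)\le mj$ and $N(T)/\E[N(T)]$ concentrates exponentially fast, $\av{Q}'$ also equals $\limsup_n n^{-1}\E\sum_{j\le n}Q(T_j)$. Because the controller anticipates the input, $\av{Q}'$ need not equal $\av{Q}$.

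\begin{proposition}
Theorem \ref{thm_main} and Corollary \ref{cor_main} remain true when the cost $\av{Q}$ is replaced by $\av{Q}'$.
\end{proposition}

\begin{proof}
First we check that an admissible strategy with $\av{Q}'<\infty$ satisfies \eqref{waste}. If $(T,(1+\delta)T]$ contains at least half its expected number of jumps, the minimum in \eqref{minQ} is at most $K(\delta T)^{-1}\sum_{T_j\le(1+\delta)T}Q(T_j)$. The complementary event has vanishing probability and is independent of $A(T)$, which dominates $Q(T)$. So $\E[Q(T)]=o(T)$ as before. Lemmas \ref{lem_short} and \ref{lem_reserve} therefore apply.

The inequalities \eqref{up} and \eqref{low} hold at all times. By the strong Markov property, $(I(T_j),Y(T_j))$ is independent of $T_j$ and has the law of $(I(0),Y(0))$. It therefore suffices to prove that
\begin{equation}\label{need}
\av{G^2}'+\av{U^2}'\le K,\qquad \av{(I-Q)^+}'\le K\sqrt{\eps\ell}.
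\end{equation}

Extend all cumulative processes by zero to negative times, and put $D(t):=N(t-1,t]$. Suppose that $0\le F(s)\le\tilde F(t)$ whenever $s\le t<s+1$. Then
\[
\sum_{T_j\le T}F(T_j)\le\int_0^{T+1}D(t)\tilde F(t)\,\diff t,
\]
and so $\av{F}'\le K\av{D\tilde F}$. For such $s$ and $t$, the definition of $G$, Lemma \ref{lem_Z} and the monotonicity of $V$ give, respectively,
\begin{align*}
G(s)&\le G(t)+A(t-1,t]+S(t-1+w,t+w],\\
U(s)&\le U(t)+A(t-1+w,t+w],\\
(I(s)-Q(s))^+&\le W(t):=(I(t)-Q(t))^++R(t-1,t].
\end{align*}
The first bound in \eqref{need} follows from the Cauchy--Schwarz inequality and the fourth moment bounds of Lemmas \ref{lem_upper} and \ref{lem_reserve}. For the second, $\av{W}\le K\eps\ell$ by Lemma \ref{lem_short} and \eqref{waste}, while $W(t)\le I(t)+S(t-1,t]$. Hence
\[
\av{DW}\le\av{W}^{1/2}\av{D^2W}^{1/2}\le K\sqrt{\eps\ell}.\qedhere
\]
\end{proof}

\end{document}
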